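\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,centering]{geometry}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{quest}[thm]{Question}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\BU}{\mathrm{BU}}

\title[Hartshorne's conjecture and the smoothing of rational cycles]{On Hartshorne's conjecture and the smoothing of cycles with rational coefficients}
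\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benoist and Voisin proved that, if Hartshorne's conjecture on complete intersections holds in codimension $2$, then some algebraic cohomology classes are not rational combinations of classes of smooth subvarieties. We give a short and elementary proof, which works in every codimension $c\geq 2$. We also shorten the topological step in the proof of their symplectic theorem.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Smoothing cycles with rational coefficients}

The cycle classes on a smooth complex projective variety $X$ are by definition combinations of classes of subvarieties, which may be singular. The problem of whether smooth subvarieties suffice goes back to Borel and Haefliger \cite{BH}. With integral coefficients, they do suffice for cycles of dimension less than $\frac12\dim X$, by Koll\'ar and Voisin \cite{KV}, but not in general, by Hartshorne, Rees and Thomas \cite{HRT}.

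We are concerned with rational coefficients. Write $H^{2c}(X,\Q)_{\alg}$ for the $\Q$-span of the classes of all subvarieties of codimension $c$.

\begin{quest}
\label{question}
Do the classes of the smooth subvarieties of codimension $c$ of $X$ always span $H^{2c}(X,\Q)_{\alg}$?
\end{quest}

Kleiman \cite[Theorem 5.8]{Kleiman} showed that they do if $c>\frac12\dim X-1$.

\subsection{The role of Hartshorne's conjecture}

In small codimension, smooth subvarieties are expected to be scarce. Here is the qualitative form of Hartshorne's prediction \cite{Hartshorne}.

\begin{conj}
\label{conjecture}
Given $c$, and for $N$ large enough, every smooth subvariety of codimension $c$ of $\bP^N$ is a complete intersection.
\end{conj}

Our purpose is to give a simple proof of the following theorem. Its case $c=2$ is the first main result of Benoist and Voisin \cite[Theorem 0.3]{BV}.

\begin{thm}
\label{main}
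Fix $c\geq 2$. If Conjecture \ref{conjecture} holds in codimension $c$, then Question~\ref{question} has a negative answer in codimension $c$. More precisely, it has a negative answer on the Grassmannian $G(k,n)$ as soon as $k>c$ and $n-k\gg 0$.
\end{thm}

The proof in \cite{BV} treats $c=2$ and $k,n-k\gg0$, and goes through vector bundles of rank~$2$. A Barth--Lefschetz theorem of Sommese \cite{Sommese} and Serre's construction attach such a bundle to a smooth subvariety of $G(k,n)$. Conjecture \ref{conjecture} is translated into a splitting statement on projective spaces. The bundle is then shown to split on $G(k,n)$, by a study of two families of linear subspaces. If one only wants the class of the subvariety, this last step can be replaced by the comparison of Chern classes in \cite[\S1.4]{BV}. The other steps remain, and they confine the method to codimension~$2$.

The argument of Section \ref{secalg} needs none of these steps. We pull a smooth subvariety $Z\subset G(k,n)$ back to the projective space of $n\times k$ matrices. The closure of this pull-back has a smooth linear section of large dimension, to which Conjecture \ref{conjecture} applies as it stands. It follows that the closure is itself defined by $c$ equations. The group $\SL_k$ has no nontrivial representation of dimension $c<k$, so these equations can be chosen invariant. They descend to $G(k,n)$, and $Z$ is a complete intersection.

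The only tools are Bertini's theorem, the cohomology of line bundles on projective space, and complete reducibility for $\SL_k$. The plan of proving that $Z$ is a complete intersection in a Grassmannian is taken from \cite{BV}. The two lemmas we use are standard, and we include their proofs. Choosing bases to pass from Grassmannians to projective spaces is a familiar device, used for instance in Debarre's connectedness theorems \cite{Debarre}. Statements of Hartshorne type for varieties with a small singular locus appear, in bounded degree, in \cite{ESS}. We have not found in the literature the combination of these ideas given here, or the case $c\geq 3$ of Theorem~\ref{main}.

\subsection{The symplectic counterpart}

The other main result of \cite{BV} is independent of Theorem \ref{main}. It had been obtained earlier by L\^e \cite[Theorem 1.2]{Le}.

\begin{thm}
\label{symplectic}
The rational cohomology of a compact symplectic manifold is spanned, in each even degree $2c$, by classes of symplectic submanifolds of real codimension $2c$.
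\end{thm}

We prove it in Section \ref{secsymp}, where the gain is more modest. As in \cite{Le,BV}, we apply the theorem of Donaldson and Auroux to a bundle with prescribed Chern classes. Our only change is in the construction of this bundle, where a computation with binomial coefficients takes the place of the rational homotopy theory of \cite{BV}.

\section{Complete intersections in Grassmannians}
\label{secalg}

Varieties are complex, reduced and irreducible, and subvarieties are closed. Let $G(k,n)$ be the Grassmannian of $k$-dimensional subspaces of $\bC^n$, and let $\cL$ be its Pl\"ucker line bundle. A subvariety of codimension $c$ of a projective space is a \emph{complete intersection} if its homogeneous ideal is generated by $c$ forms. We use the same term for a subvariety of codimension $c$ of $G(k,n)$ which is the zero scheme of $c$ sections of powers of $\cL$.

\subsection{Statement}

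We need Hartshorne's conjecture in a single projective space.

\begin{prop}
\label{transfer}
Let $N>c\geq 2$. Assume that all smooth subvarieties of codimension $c$ of $\bP^N$ are complete intersections. If $k>c$ and $n-k\geq N$, then so are all smooth subvarieties of codimension $c$ of $G(k,n)$.
\end{prop}

Theorem \ref{main} is contained in the following consequence.

\begin{cor}
\label{span}
Under the same hypotheses, the classes of smooth subvarieties of codimension $c$ do not span $H^{2c}(G(k,n),\Q)_{\alg}$.
\end{cor}

\begin{proof}
By Proposition \ref{transfer}, these classes are all multiples of $c_1(\cL)^c$. On the other hand, since $2\leq c\leq\min(k,n-k)$, the partitions $(c)$ and $(1,\dots,1)$ of $c$ index two distinct elements of the Schubert basis. So $H^{2c}(G(k,n),\Q)_{\alg}$ has dimension at least~$2$.
\end{proof}

\subsection{Proof of Proposition \ref{transfer}}

The first lemma lifts equations from a hyperplane section.

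\begin{lem}
\label{lift}
Let $X\subset\bP^m$ be a subvariety of dimension at least $2$, and let $H$ be a hyperplane not containing $X$. If the scheme $Y=X\cap H$ is a complete intersection in $H$, then $X$ is a complete intersection.
\end{lem}

\begin{proof}
Let $h$ be an equation of $H$. As $h$ is not a zero divisor on $X$, the ideal sheaves of $X\subset\bP^m$ and $Y\subset H$ fit into exact sequences
\begin{equation}
\label{ideals}
0\to\cI_X(t-1)\xrightarrow{\ h\ }\cI_X(t)\to\cI_Y(t)\to 0\qquad (t\in\Z).
\end{equation}
Since $Y$ is a complete intersection of positive dimension, its Koszul resolution shows that $H^1(\cI_Y(t))=0$. Hence $H^1(\cI_X(t-1))\to H^1(\cI_X(t))$ is onto for all $t$. For $t<0$, the group $H^1(\cI_X(t))$ is a quotient of $H^0(\cO_X(t))=0$. It therefore vanishes for all $t$.

Taking global sections in \eqref{ideals} now gives $I_X/hI_X\simeq I_Y$ for the homogeneous ideals. By the graded Nakayama lemma, homogeneous lifts of generators of $I_Y$ generate $I_X$.
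\end{proof}

The second lemma makes the equations invariant.

\begin{lem}
\label{invariant}
Let $M$ be a finite-dimensional representation of $\SL_k$, and let $1\leq c<k$. If an $\SL_k$-stable ideal $I\subset\bC[M]$ is generated by $c$ forms, then it is generated by at most $c$ invariant forms.
\end{lem}

\begin{proof}
Let $\mathfrak m\subset\bC[M]$ be the ideal of the origin. Complete reducibility, applied in each degree, gives a graded subrepresentation $V$ with $I=V\oplus\mathfrak m I$. Then $\dim V\leq c$, and $V$ generates $I$ by the graded Nakayama lemma. The Lie algebra $\mathfrak{sl}_k$ is simple of dimension $k^2-1>c^2$, so the morphism $\mathfrak{sl}_k\to\mathfrak{gl}(V)$ is zero. As $\SL_k$ is connected, it acts trivially on $V$. Take a homogeneous basis of $V$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{transfer}]
Let $M$ be the space of $n\times k$ matrices. The locus $D\subset\bP(M)$ of matrices of rank less than $k$ has codimension $n-k+1>N$. Sending a matrix to the span of its columns defines a morphism
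$$\pi:\bP(M)\setminus D\to G(k,n),$$
which is a Zariski-locally trivial fibration with fibre $\mathrm{PGL}_k$. Let $Z\subset G(k,n)$ be a smooth subvariety of codimension $c$, and let $X\subset\bP(M)$ be the closure of $\pi^{-1}(Z)$. It is a subvariety of codimension $c$, and $X\setminus D=\pi^{-1}(Z)$ is smooth.

Cut $\bP(M)$ by successive general hyperplanes until a linear subspace $\Lambda\simeq\bP^N$ is left. The corresponding sections of $X$ have dimension at least $N-c\geq 1$. By Bertini's theorem, they are reduced, irreducible, and smooth outside $D$. As $\Lambda$ misses $D$, the last section $X\cap\Lambda$ is a smooth subvariety of codimension $c$ of $\bP^N$, hence a complete intersection by hypothesis. Applying Lemma \ref{lift} to each hyperplane in turn, we find that $X$ is a complete intersection.

Right multiplication by $\SL_k$ preserves the fibres of $\pi$, hence the ideal of $X$. By Lemma~\ref{invariant}, this ideal is generated by nonzero invariant forms $f_1,\dots,f_c$ (there cannot be fewer, as $X$ has codimension $c$). Invariance under the scalar matrices in $\SL_k$ forces $\deg f_i=kd_i$ for some integer $d_i$. Every $g\in\mathrm{GL}_k$ is a scalar multiple of an element of $\SL_k$, so
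$$f_i(Ag)=\det(g)^{d_i}f_i(A)\qquad\text{for all }A\in M.$$
This says that $f_i$ defines a section $s_i$ of $\cL^{\otimes d_i}$. Explicitly, if $\sigma:\Omega\to M$ is a frame of the tautological subbundle over an open subset $\Omega\subset G(k,n)$, then $s_i$ is given in this frame by the function $f_i\circ\sigma$. The induced map $\bar\sigma:\Omega\to\bP(M)\setminus D$ is a section of $\pi$. The zero scheme of $s_1,\dots,s_c$ in $\Omega$ is therefore
$$\bar\sigma^{-1}(X)=\bar\sigma^{-1}(\pi^{-1}(Z))=Z\cap\Omega.$$
Thus $Z$ is a complete intersection.
\end{proof}

This completes the proof of Theorem \ref{main}.

\subsection{Comments on the hypotheses}

\begin{rmk}
One cannot allow $k=c$ in Proposition \ref{transfer}. Indeed, the smooth subvariety $G(c,n-1)\subset G(c,n)$ has codimension $c$, and its class is the Schubert class of $(1,\dots,1)$, which is not a multiple of $c_1(\cL)^c$ when $n\geq 2c$.
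\end{rmk}

\begin{rmk}
The hypothesis in \cite[Corollary 1.3]{BV} is phrased differently: rank $2$ bundles split on projective spaces of dimension at least $n_0$, where $n_0\geq5$, and $k,n-k\geq n_0$. Our proof covers this form too, with $N=n_0$, since it uses its hypothesis only for $Y=X\cap\Lambda$. The normal bundle of $Y$ in $\Lambda$ is the pull-back of that of $Z$. By \cite[Proposition 3.4 and (3.6.3)]{Sommese}, the group $\mathrm{Pic}(Z)$ is generated by $\cL|_Z$, so $Y$ is subcanonical. By Serre's construction, $Y$ is the zero scheme of a section of a rank $2$ bundle on $\Lambda$, and this bundle splits by assumption. These two results serve only to convert one hypothesis into the other, and play no part in Theorem~\ref{main}.
\end{rmk}

\section{Symplectic submanifolds}
\label{secsymp}

\subsection{Bundles with a single nonzero Chern class}

The next statement is known (see \cite[Corollary 1.2]{Le2} and \cite[Proposition 2.1]{BV}). We prove it by the induction over skeleta that Thom \cite{Thom} used to realize multiples of homology classes by submanifolds.

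\begin{prop}
\label{bundle}
Let $X$ be a finite CW-complex, let $c\geq 1$, and let $\alpha\in H^{2c}(X,\Z)$. There is a complex vector bundle $E$ of rank $c$ on $X$ such that $c_i(E)=0$ for $0<i<c$, and $c_c(E)=a\alpha$ for some integer $a\neq 0$.
\end{prop}

Build $K=K(\Z,2c)$ by attaching cells of dimension at least $2c+2$ to the sphere $S^{2c}$, which has two cells. Let $K_d$ be its $d$-skeleton and $\iota\in H^{2c}(K,\Z)$ its tautological class. For $m\geq 0$, choose a cellular map $\mu_m:K\to K$ with $\mu_m^*\iota=m\iota$. The following lemma is an instance of the classical calculus of cross-effects.

\begin{lem}
\label{kill}
Let $A$ be a finite abelian group, let $j\geq 1$, and set $m=|A|\cdot j!$. Then $\mu_m^*u=0$ for all $u\in H^j(K,A)$.
\end{lem}

\begin{proof}
For $r\geq 0$, set $u_r=\sum_{t=0}^r(-1)^{r-t}\binom rt\mu_t^*u$. Then $u_0=0$, since $\mu_0$ is null-homotopic.

We claim that $u_r=0$ for $r>j$. Let $\Delta:K\to K^r$ be the diagonal, and let $s:K^r\to K$ classify $\sum_i\mathrm{pr}_i^*\iota$. Let $e_i:K^r\to K^r$ replace the $i$-th coordinate by the base point. Maps to $K$ are determined up to homotopy by the pull-back of $\iota$, so expanding the product gives
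$$u_r=\Delta^*(1-e_1^*)\cdots(1-e_r^*)\,s^*u.$$
On cellular chains, $\prod_i(1-e_{i*})$ kills each product cell having the base point as a factor. As all cells of dimension $j<r$ are of this kind, the claim follows.

Binomial inversion now yields $\mu_m^*u=\sum_{r=1}^j\binom mr u_r$. Each coefficient $\binom mr=\frac mr\binom{m-1}{r-1}$ in this sum is divisible by $|A|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bundle}]
We use two classical facts. Some complex bundle of rank $c$ on $S^{2c}$ has $c_c\neq 0$ (Bott \cite{Bott}). The group $\pi_d(\BU(c))=\pi_{d-1}(\mathrm U(c))$ is finite for $d>2c$ (Serre~\cite{Serre}).

We construct, for all $d>2c$, a map $f_d:K_d\to\BU(c)$ such that $f_d^*c_c$ is nonzero on $S^{2c}$. The first fact provides $f_{2c+1}$, as $K_{2c+1}=S^{2c}$. Given $f_d$, consider its obstruction class in $H^{d+1}(K,\pi_d(\BU(c)))$. By the second fact and Lemma \ref{kill}, this class is killed by $\mu_m^*$ for some $m\geq1$. By naturality of obstruction classes, the restriction of $f_d\circ\mu_m$ to $K_{d-1}$ extends to a map $f_{d+1}$ on $K_{d+1}$. On $S^{2c}\subset K_{d-1}$, we have $f_{d+1}^*c_c=m\,f_d^*c_c\neq 0$.

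Since $H^{2i}(K_d,\Z)$ is zero for $0<i<c$ and is $\Z\iota$ for $i=c$, the bundle classified by $f_d$ has total Chern class $1+a\iota$ with $a\neq 0$. For $d$ large, $\alpha$ is the pull-back of $\iota$ by a map $X\to K_d$. Let $E$ be the pull-back of this bundle.
\end{proof}

\subsection{Zero loci of sections}

We quote Auroux's generalization \cite[Corollary 1 and Proposition 1]{Auroux} of Donaldson's theorem \cite{Donaldson}.

\begin{thm}[Donaldson, Auroux]
\label{DA}
Let $(M,\omega')$ be a compact symplectic manifold with a compatible almost complex structure $J$. Let $L$ be a complex line bundle with $c_1(L)=[\omega']/2\pi$ in real cohomology, and let $E$ be a complex vector bundle on $M$. For $k\gg 0$, there are sections of $E\otimes L^{\otimes k}$, transverse to zero, whose zero loci $N_k$ are such that the distance between $TN_k$ and $J(TN_k)$ tends uniformly to $0$ as $k\to\infty$.
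\end{thm}

\begin{proof}[Proof of Theorem \ref{symplectic}]
Let $(M,\omega)$ be a compact symplectic manifold. The case $c=0$ is clear, so take $c\geq 1$ and $\alpha\in H^{2c}(M,\Z)$. Let $E$ and $a$ be given by Proposition \ref{bundle}.

Once a metric is fixed, polar decomposition attaches to a symplectic form a compatible almost complex structure, which depends continuously on the form. We may thus find a symplectic form $\omega'$ near $\omega$, with $[\omega']/2\pi$ rational, and an $\omega'$-compatible $J$ such that $\omega(v,Jv)>0$ for all $v\neq 0$. After rescaling $\omega'$, Theorem \ref{DA} applies for some line bundle $L$.

The form $\omega$ is nondegenerate on $J$-invariant subspaces. By compactness, it is also nondegenerate on all subspaces close enough to these, and induces the same orientation on them as $\omega'$. So $N_k$ is an $\omega$-symplectic submanifold for $k\gg0$, with class
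$$[N_k]=c_c(E\otimes L^{\otimes k})=a\alpha+k^c\,c_1(L)^c.$$
Eliminating $c_1(L)^c$ between two values of $k$ writes $\alpha$ as a rational combination of two such classes.
\end{proof}

\end{document}
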